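\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ex}{\mathcal E}
\newcommand{\T}{\mathsf T}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Optimal averaging lemmas for spatially dependent vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularity of averages of solutions to transport equations whose vector field depends on the space variable and is non-degenerate of order $\alpha$. In $L^2$, and in every dimension $d\ge2$, the optimal gain of derivatives is $\alpha/4$ for Lipschitz fields, and $\alpha/3$ for $C^2$ fields when $\alpha\le1/2$. The corresponding $L^p$ exponents are optimal as well. For $C^2$ fields and $\alpha>1/2$ we obtain the gain $(1+2\alpha)/12$, and we show that $\alpha/3$ fails when $\alpha$ is close to $1$. The averaging lemma is proved by an iteration on Gaussian functions.
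\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

When a vector field $a(v)$ does not depend on $x$ and is non-degenerate of order $\alpha$, the velocity averages of $L^2$ solutions to $f-a(v)\cdot\nabla_xf=g$ gain $\alpha/2$ derivatives \cite{GLPS}. For the $L^p$ theory and its optimality, see \cite{DLM,DP}. Our purpose is to find what replaces $\alpha/2$ when the field depends on $x$. The closest quantitative results are the following:
\begin{itemize}
\item G\'erard \cite{Ge} treats smooth coefficients in $L^2$, under the non-degeneracy condition used below, by means of the FBI transform. Freezing the symbol on wave packets in this way leads to the gain $\alpha/4$, and we claim no novelty for this value when the field is smooth.
\item G\'erard and Golse \cite{GG} obtain the gain $1/2$ for smooth coefficients, under a stronger transversality condition on the derivative of the symbol in $v$.
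\item Erceg, Karlsen and Mitrovi\'c \cite{EKM} obtain a small positive gain for rough fields and measure-valued right-hand sides.
\item Alphonse, Guelmame and Vovelle \cite{AGV} consider $C^2$ fields that are merely measurable in the velocity variable. They prove every gain below $\frac{\alpha}{4d(2d+\alpha)}$ in $L^2$, with an $L^p$ version when the divergence is small. They name $\alpha/2$ as the expected exponent.
\end{itemize}
We work in the framework of \cite{AGV}. We remove the dependence of the exponent on the dimension, go beyond $\alpha/4$ for $C^2$ fields whenever $\alpha<1$, and give matching counterexamples. In particular, the exponent $\alpha/2$ is false.

\subsection{Main results}

Let $(\Omega,\PP)$ be a probability space and let $a$ be a random continuous vector field on $\R^d$. For an integer $k\geq1$, the regularity assumption is that, almost surely,
\begin{equation}\label{Hk}\tag{R$_k$}
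\sum_{|\mu|\le k}\|\partial_x^\mu a\|_{L^\infty(\R^d)}\le M .
\end{equation}
Thus (R$_1$) describes bounded Lipschitz fields, and the fields of \cite{AGV} satisfy (R$_2$). By (R$_\infty$) we mean that (R$_k$) holds for every $k$, with $M=M_k$. The non-degeneracy assumption is that, for some $\alpha\in(0,1]$ and $C_0\ge1$,
\begin{equation}\label{ND}\tag{ND$_\alpha$}
\PP(|a(x)\cdot\sigma|<\eps)\le C_0\eps^\alpha\qquad\text{for all }x\in\R^d,\ |\sigma|=1,\ \eps>0.
\end{equation}
It implies (ND$_{\alpha'}$) for every $\alpha'<\alpha$. We consider $f$ and $g$ such that, almost surely,
\begin{equation}\label{eq}
f-a(x)\cdot\nabla_xf=g\quad\text{in }\mathcal D'(\R^d),
\end{equation}
where $a\cdot\nabla f=\divv(af)-f\divv a$, and we set $\varrho=\E[f]$. Finally, let
\[
\gamma_1=\frac\alpha2,\qquad \gamma_2=\frac{\alpha+\min(\alpha,1/2)}3 .
\]

\begin{theorem}[Averaging lemma]\label{th:main}
Let $d\ge1$ and $k\in\{1,2\}$, with $(k,\alpha)\ne(2,1/2)$. Assume \eqref{Hk} and \eqref{ND}. Then every solution of \eqref{eq} satisfies
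\[
\|\varrho\|_{H^{\gamma_k/2}(\R^d)}\le\kappa\big(\|f\|_{L^2(\Omega\times\R^d)}+\|g\|_{L^2(\Omega;H^{-1/(k+1)}(\R^d))}\big),
\]
where $\kappa$ depends only on $d,M,C_0,\alpha$.
\end{theorem}

The $L^p$ version requires no smallness of the divergence.

\begin{corollary}\label{cor:Lp}
Under the same assumptions, let $p\in(1,\infty)$ and let $f,g\in L^p(\Omega\times\R^d)$ satisfy \eqref{eq}. Then, for all $y\in\R^d$,
\[
\|\tau_y\varrho-\varrho\|_{L^p(\R^d)}\le\kappa\big(\|f\|_{L^p(\Omega\times\R^d)}+\|g\|_{L^p(\Omega\times\R^d)}\big)|y|^{\gamma_k/\max(p,p')} .
\]
\end{corollary}

When $(k,\alpha)=(2,1/2)$, both statements hold with any smaller exponent, as one sees by lowering $\alpha$. The next result limits the possible gain.

\begin{theorem}[Optimality]\label{th:opt}
Let $d\ge2$, $1\le k<\infty$, $\alpha\in(0,1]$, $p\in(1,\infty)$, and set
\[
\theta_0=\frac{k}{k+1}\,\frac{\alpha}{\max(p,p')}.
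\]
There exist a random field $a$, smooth in $x$, divergence-free and satisfying \eqref{Hk} and \eqref{ND}, and $f,g\in L^p(\Omega\times\R^d)$ satisfying \eqref{eq}, such that
\begin{equation}\label{fail}
\limsup_{y\to0}|y|^{-\theta}\|\tau_y\varrho-\varrho\|_{L^p(\R^d)}=+\infty\qquad\text{for every }\theta>\theta_0 .
\end{equation}
\end{theorem}

Hence, for all $d\ge2$ and $p\in(1,\infty)$, the exponent of Corollary~\ref{cor:Lp} is optimal for Lipschitz fields, and it is optimal for $C^2$ fields when $\alpha\le1/2$. One could then guess that $\alpha/3$ is the $L^2$ exponent of $C^2$ fields for every $\alpha$, and that smooth fields reach $\alpha/2$. Both guesses are wrong.

\begin{theorem}[An arithmetic obstruction]\label{th:arith}
There is an absolute constant $\eta_0>0$ such that, for $d\geq2$, $2\le k\le\infty$, $\alpha=1$ and $p=2$, the conclusion of Theorem~\ref{th:opt} holds with
\[
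\theta_0=\frac12\,\frac k{k+1}-\eta_0,
\]
where $k/(k+1)=1$ if $k=\infty$.
\end{theorem}

\begin{remark}[What remains open]
Let $d\ge2$, and let $s_k(\alpha)$ be the supremum of the $L^2$ gains valid under \eqref{Hk} and \eqref{ND}. The results above give
\[
s_1(\alpha)=\frac\alpha4\quad(0<\alpha\le1),\qquad s_2(\alpha)=\frac\alpha3\quad(0<\alpha\le\tfrac12),
\]
and
\[
\frac{1+2\alpha}{12}\le s_2(\alpha)\le\min\Big(\frac\alpha3,\frac13-\eta_0\Big)\quad(\tfrac12<\alpha\le1).
\]
We do not determine $s_2(\alpha)$ for $\alpha>1/2$, nor $s_k(\alpha)$ for $k\ge3$. By Proposition~\ref{prop:transfer}, any averaging lemma implies a weighted Fourier extension estimate for the parabola, of Mizohata--Takeuchi type. The best exponent in the Mizohata--Takeuchi problem for the parabola is itself unknown \cite{CIW,CFKOZZ}.
\end{remark}

\begin{remark}[Origin of the methods]
The idea of bounding the regularizing operator through its powers comes from \cite{AGV}, and the localization in phase space is in the spirit of \cite{Ge}. We localize on cells larger than wave packets, on which the symbol is affine instead of constant. The operators attached to different $\omega$ then fail to commute, and this is handled by Proposition~\ref{prop:affine}.

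Theorem~\ref{th:arith} uses class field towers, following the disproof of the local Mizohata--Takeuchi conjecture in \cite{CFKOZZ}, which builds on the disproofs of the unit distance and sum-product conjectures. The case $k=\infty$ is essentially a reformulation of their result. For finite $k$ the loss is needed relative to a coarser scale, and we give a separate construction, based on a parity condition.
\end{remark}

\begin{remark}[Dimension one]
The counterexamples require $d\ge2$. If $d=1$ and $|a(x)|>2M|y|$, then \eqref{eq} gives
\[
|f(x)-f(x-y)|\le\frac{2|y|}{|a(x)|}\int_0^1|f-g|(x-ty)\,\di t .
\]
Since $\E[\min(1,|y|/|a(x)|)^{p'}]\lesssim|y|^\alpha$, H\"older's inequality in $\omega$ yields the gain $\alpha/p'$ under (R$_1$).
\end{remark}

\paragraph{Notations} We write $\tau_y\varrho=\varrho(\cdot-y)$, $p'=p/(p-1)$, $D=-i\nabla$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. A norm without index is the norm of $L^2(\R^d)$, or the associated operator norm. Functions are complex-valued. Constants implicit in $\lesssim$ may depend on $d,M,C_0,\alpha,k,p$.

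\section{Proof of the averaging lemma}

\subsection{From $L^2$ to $L^p$}

We first deduce Corollary~\ref{cor:Lp} from Theorem~\ref{th:main}. Let $S$ be the resolvent of Lemma~\ref{lem:resolvent}, applied for each $\omega$, and consider
\[
T_y\colon L^q(\Omega\times\R^d)\to L^q(\R^d),\qquad T_yG=(\tau_y-1)\E[SG].
\]
Its norm is at most $2$ for $q=1$ and $q=\infty$. For $q=2$, the function $SG$ solves \eqref{eq} with right-hand side $G-M\,SG$, so Theorem~\ref{th:main} bounds the norm by $\kappa|y|^{\gamma_k/2}$. By the Riesz--Thorin theorem, the norm for $q=p$ is $\lesssim|y|^{\gamma_k/\max(p,p')}$. Finally, if $f,g\in L^p$ satisfy \eqref{eq}, then $f=S(g+Mf)$ by Lemma~\ref{lem:resolvent}. This proves the corollary.

\subsection{Reduction to a single frequency}

Theorem~\ref{th:main} follows from the next statement, in which $h$ is the inverse of the frequency.

\begin{proposition}\label{prop:freq}
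Under the assumptions of Theorem~\ref{th:main}, let $0<h\le8^{-3}$ and $\ell=h^{1/(k+1)}$. If $F\in L^2(\Omega\times\R^d)$ has its spectrum in $\{1/2\le h|\xi|\le2\}$ almost surely, then
\[
\|\E F\|^2\lesssim h^{\gamma_k}\,\E\big[\|F\|^2+\ell^2\|a\cdot\nabla F\|^2\big].
\]
\end{proposition}

Indeed, let $\varphi$ be a Schwartz function and $\varphi_h=h^{-d}\varphi(\cdot/h)$. Then
\begin{multline}\label{comm}
a\cdot\nabla(\varphi_h*f)(x)-\varphi_h*(a\cdot\nabla f)(x)\\
=\int(a(x)-a(x'))\cdot\nabla\varphi_h(x-x')f(x')\,\di x'+\varphi_h*(f\divv a)(x),
\end{multline}
and the right-hand side is bounded in $L^q$ by $C_\varphi M\|f\|_{L^q}$, uniformly in $h$. Apply Proposition~\ref{prop:freq} to the Littlewood--Paley blocks $\Delta_jf$, with $h=2^{-j}$ and $j\ge9$. We get
\[
2^{j\gamma_k}\|\Delta_j\varrho\|^2\lesssim\E\big[\|\Delta_jf\|^2+2^{-2j/(k+1)}\big(\|\Delta_j(f-g)\|^2+\|f\|^2\big)\big].
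\]
Summing over $j$, and bounding the low frequencies by $\|\varrho\|^2\le\E\|f\|^2$, gives Theorem~\ref{th:main}.

\subsection{Affine symbols and iteration on Gaussian functions}

Let $\hbar\in(0,1]$. On $L^2(\R^d_y)$, let $Y_j$ be the multiplication by $y_j$ and let $P_j=-i\hbar\partial_{y_j}$. Set
\[
Z=(Y,P),\qquad H=\sum_{j=1}^{2d}Z_j^2,\qquad W=(1+H)^2 .
\]
A real affine function $L$ on $\R^{2d}$ defines a self-adjoint operator $L(Z)$. The main step of the proof is the following estimate.

\begin{proposition}\label{prop:affine}
Let $L$ be a random real affine function on $\R^{2d}$ such that $|\nabla L|\le A$ and
\begin{equation}\label{NDL}
\PP(|L(z)|<\eps)\le\pi_0\big(\eps+\hbar\langle z\rangle^2\big)^\alpha\qquad\text{for all }z\in\R^{2d},\ \eps>0.
\end{equation}
Set $m(\hbar)=\sum_{j\ge0}2^{-j/2}\min(1,2^j\hbar)^\alpha$. Then every random Schwartz function $u$ satisfies
\[
\|\E u\|^2\le C(A)\,\pi_0\,m(\hbar)\,\E\big[\|Wu\|^2+\hbar^{-2}\|L(Z)Wu\|^2\big].
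\]
\end{proposition}

Let $\mathcal G$ be the set of \emph{Gaussian functions} $e^{-q}$, where $q$ is a complex polynomial of degree two whose quadratic part has positive definite real part. The linear span of $\mathcal G$ is dense in $L^2$. For $\phi\in\mathcal G$, put
\[
z_\phi=\frac{\langle Z\phi,\phi\rangle}{\|\phi\|^2}\in\R^{2d},\qquad R_\phi^2=\frac{\langle(1+H)\phi,\phi\rangle}{\|\phi\|^2},
\]
so that $\langle z_\phi\rangle\le R_\phi$.

\begin{lemma}\label{lem:gauss}
Let $L$ be a real affine function. For $t>0$, the operators $e^{-tH}$ and $e^{-tL(Z)^2}$ preserve $\mathcal G$. Moreover, for $\phi\in\mathcal G$ and $r>0$, there is $\sigma\in[r,r+2|\nabla L|R_\phi]$ such that
\begin{equation}\label{gauss}
\|e^{-L(Z)^2/r^2}\phi\|=(r/\sigma)^{1/2}e^{-L(z_\phi)^2/\sigma^2}\|\phi\|.
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal G$ is preserved by the Fourier transform, and by multiplication by $e^{-q}$ when $q$ has degree at most two and its quadratic part has nonnegative real part. By Mehler's formula, $e^{-tH}=e^{-\tau|Y|^2}e^{-\tau'|P|^2}e^{-\tau|Y|^2}$ for some $\tau,\tau'>0$. Hence $e^{-tH}$ preserves $\mathcal G$.

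Write $L(Z)=c+b\cdot Y+v\cdot P$. If $v\neq0$, choose a real quadratic polynomial $q$ with $v\cdot\nabla q=c+b\cdot y$. Then $L(Z)=e^{-iq/\hbar}(v\cdot P)e^{iq/\hbar}$, and the Fourier transform turns $v\cdot P$ into a multiplication. In all cases, $L(Z)$ is therefore conjugate to the multiplication by a real affine function, through a unitary map that sends $\mathcal G$ onto $\mathcal G$.

It follows that $e^{-tL(Z)^2}$ preserves $\mathcal G$, and that the spectral measure of $L(Z)$ in the state $\phi/\|\phi\|$ is a normal law, possibly degenerate. Its mean is $L(z_\phi)$, and its variance satisfies
\[
s^2\le\|(L(Z)-c)\phi\|^2/\|\phi\|^2\le|\nabla L|^2R_\phi^2 .
\]
The integral of $x\mapsto e^{-2x^2/r^2}$ against this law is $(r/\sigma)e^{-2L(z_\phi)^2/\sigma^2}$, where $\sigma^2=r^2+4s^2$. This is \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
In this proof, constants depend only on $A$.

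\medskip\noindent\textbf{$\triangleright$ Step 1: One Gaussian function.} We claim that, for $\phi\in\mathcal G$ and $t>0$,
\begin{equation}\label{onestep}
\E\|e^{-tL(Z)^2/\hbar^2}\phi\|\lesssim\pi_0\,m(\hbar)(1+t^{-1/2})R_\phi^2\|\phi\|.
\end{equation}
Set $r=\hbar t^{-1/2}$ and $\sigma_j=\min(2^{j+1}r,\,r+2AR_\phi)$. The number $\sigma$ in \eqref{gauss} depends on $\omega$, but it lies in $[2^jr,\sigma_j]$ for some $j\ge0$. Hence
\[
\|e^{-tL(Z)^2/\hbar^2}\phi\|\le\|\phi\|\sum_{j\ge0}2^{-j/2}e^{-L(z_\phi)^2/\sigma_j^2}.
\]
The point $z_\phi$ and the numbers $\sigma_j$ are deterministic, so \eqref{NDL} gives
\[
\E e^{-L(z_\phi)^2/\sigma_j^2}\le\sum_{n\ge0}e^{-n^2}\PP\big(|L(z_\phi)|<(n+1)\sigma_j\big)\lesssim\pi_0(\sigma_j+\hbar R_\phi^2)^\alpha .
\]
Since $\sigma_j+\hbar R_\phi^2\lesssim(1+t^{-1/2})R_\phi^2\min(1,2^j\hbar)$ and $\alpha\le1$, the claim follows.

\medskip\noindent\textbf{$\triangleright$ Step 2: Iteration.} Consider the bounded nonnegative operator
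\[
\Theta=W^{-1}\,\E\big[(1+L(Z)^2/\hbar^2)^{-1}\big]\,W^{-1}.
\]
The identities $(1+x)^{-1}=\int_0^\infty e^{-t}e^{-tx}\di t$ and $(1+x)^{-2}=\int_0^\infty se^{-s}e^{-sx}\di s$ show that
\[
\Theta=\int K_\zeta\,\di\mu(\zeta),\qquad K_\zeta=e^{-s'H}e^{-tL_\omega(Z)^2/\hbar^2}e^{-sH}.
\]
Here $\zeta=(s,s',t,\omega)$, and $\di\mu=ss'e^{-s-s'-t}\,\di s\,\di s'\,\di t\,\di\PP$ is a probability measure on $(0,\infty)^3\times\Omega$. Each $K_\zeta$ preserves $\mathcal G$. If $\phi\in\mathcal G$ and $\psi=e^{-sH}\phi$, then
\[
R_\psi^2\|\psi\|\le\|(1+H)\psi\|\le(1+s^{-1})\|\phi\|.
\]
We apply \eqref{onestep} to $\psi$, use $\|e^{-s'H}\|\le1$, and integrate. This gives
\begin{equation}\label{l1}
\int\|K_\zeta\phi\|\,\di\mu(\zeta)\le\Lambda\|\phi\|\quad\text{for all }\phi\in\mathcal G,\qquad\Lambda=C(A)\pi_0m(\hbar).
\end{equation}
Because $K_{\zeta_{n-1}}\cdots K_{\zeta_1}\phi$ is again Gaussian, \eqref{l1} can be iterated:
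\[
\|\Theta^n\phi\|\le\int\|K_{\zeta_n}\cdots K_{\zeta_1}\phi\|\,\di\mu(\zeta_n)\cdots\di\mu(\zeta_1)\le\Lambda^n\|\phi\|\qquad(n\ge1).
\]
Thus the spectral measure of $\Theta$ in the state $\phi$ is supported in $[0,\Lambda]$. The spectral projection $\mathbf 1_{(\Lambda,\infty)}(\Theta)$ vanishes on $\mathcal G$, hence on $L^2$. We conclude that $\|\Theta\|\le\Lambda$.

\medskip\noindent\textbf{$\triangleright$ Step 3: Duality.} Let $J=(1+L(Z)^2/\hbar^2)^{1/2}$. For $w\in L^2$, the Cauchy--Schwarz inequality gives
\[
|\langle\E u,w\rangle|^2=|\E\langle JWu,J^{-1}W^{-1}w\rangle|^2\le\E\|JWu\|^2\,\langle\Theta w,w\rangle\le\Lambda\,\E\|JWu\|^2\,\|w\|^2 .
\]
Since $\|JWu\|^2=\|Wu\|^2+\hbar^{-2}\|L(Z)Wu\|^2$, the proof is complete.
\end{proof}

\subsection{Localization in phase space}

We now prove Proposition~\ref{prop:freq}. Set $\hbar=h/\ell^2=\ell^{k-1}$, and note that $\ell\le1/8$. For $z_0=(x_0,\xi_0)\in\R^{2d}$, consider on $L^2(\R^d_x)$ the operators
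\[
Y=\frac{x-x_0}\ell,\qquad P=\frac{hD-\xi_0}\ell .
\]
A modulation and the change of variable $x=x_0+\ell y$ make them unitarily equivalent to the operators of the previous subsection.

\paragraph{Cut-offs.} We call \emph{cut-off} an operator $Q=\psi_2(P)\psi_1(Y)$, where $\psi_1,\psi_2$ are Schwartz functions independent of $h$ and $z_0$. Let $\di z_0=\ell^{-2d}\di x_0\,\di\xi_0$. Integrating first in $\xi_0$ with Plancherel's theorem, and then in $x_0$, we find
\begin{equation}\label{planch}
\int\|Qv\|^2\,\di z_0=\|\psi_1\|^2\|\psi_2\|^2\|v\|^2 .
\end{equation}
The operators $P_jQ$ and $QY_j$ are cut-offs, and so are
\[
\hbar^{-1}[Y_j,Q]=i(\partial_j\psi_2)(P)\psi_1(Y),\qquad\hbar^{-1}[P_j,Q]=-i\psi_2(P)(\partial_j\psi_1)(Y).
\]
Consequently, the product of a cut-off with a polynomial in $Z$, on either side, is a finite combination of cut-offs whose coefficients are polynomials in $\hbar$.

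Fix a cut-off $Q_0$ with $\|\psi_1\|=\|\psi_2\|=1$, such that $\psi_2$ and the spectrum of $\psi_1$ are supported in the unit ball. Then $Q_0F$ is a Schwartz function. It vanishes unless $1/2-2\ell\le|\xi_0|\le2+2\ell$. With $\mathcal A=\{z_0:1/4\le|\xi_0|\le4\}$, we therefore have
\begin{equation}\label{decomp}
\|\E F\|^2=\int_{\mathcal A}\|\E[Q_0F]\|^2\,\di z_0 .
\end{equation}

\paragraph{The affine symbol.} Let $z_0\in\mathcal A$. Put $B=\di a(x_0)$ if $k=2$, and $B=0$ if $k=1$. The remainder $\tilde a(x)=a(x)-a(x_0)-B(x-x_0)$ satisfies $|\tilde a(x)|\lesssim|x-x_0|^k$. Define, for $z=(y,\eta)$,
\[
L(z)=\ell^{-1}a(x_0)\cdot\xi_0+a(x_0)\cdot\eta+(By)\cdot\xi_0 .
\]
Then $|\nabla L|\lesssim1$ and, for $x=x_0+\ell y$ and $\xi=\xi_0+\ell\eta$,
\begin{equation}\label{taylor}
a(x)\cdot\xi=\ell L(z)+\tilde a(x)\cdot\xi+\ell^2(By)\cdot\eta .
\end{equation}
If $\ell|\eta|\le1/8$, then $1/8\le|\xi|\le5$ and $|a(x)\cdot\xi-\ell L(z)|\lesssim\ell^k\langle z\rangle^2$. In this case \eqref{ND} gives
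\[
\PP(|L(z)|<\eps)\lesssim(\ell\eps+\ell^k\langle z\rangle^2)^\alpha=\ell^\alpha(\eps+\hbar\langle z\rangle^2)^\alpha .
\]
If $\ell|\eta|>1/8$, the same bound is trivial, because $\ell^k\langle z\rangle^2\ge1/64$. Thus \eqref{NDL} holds with $\pi_0\lesssim\ell^\alpha$. Proposition~\ref{prop:affine} and \eqref{decomp} yield
\begin{equation}\label{afterprop}
\|\E F\|^2\lesssim\ell^\alpha m(\hbar)\,\E\int_{\mathcal A}\big(\|WQ_0F\|^2+\hbar^{-2}\|L(Z)WQ_0F\|^2\big)\,\di z_0 .
\end{equation}

\paragraph{Estimate of the right-hand side.} The operators $WQ_0$ and $\hbar^{-1}[L(Z),WQ_0]$ are combinations of finitely many fixed cut-offs, with bounded coefficients. By \eqref{planch}, their contributions to the integral in \eqref{afterprop} are $\lesssim\|F\|^2$. It remains to estimate $\int_{\mathcal A}\|Q\,\hbar^{-1}L(Z)F\|^2\di z_0$ for a cut-off $Q=\psi_2(P)\psi_1(Y)$. The identity \eqref{taylor} holds for operators, with the derivatives placed on the right, and it gives
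\[
\hbar^{-1}L(Z)F=\ell\,a\cdot DF-\ell^{-k}\tilde a\cdot hDF-\ell^{2-k}(BY)\cdot PF .
\]
By \eqref{planch}, the first term contributes $\lesssim\ell^2\|a\cdot\nabla F\|^2$. The second term does not depend on $\xi_0$, and $\ell^{-k}|\tilde a|\lesssim|Y|^k$. Integrating first in $\xi_0$, we bound its contribution by a constant times
\[
\int\big\||Y|^k\psi_1(Y)\,hDF\big\|^2\ell^{-d}\di x_0\lesssim\|hDF\|^2\lesssim\|F\|^2 .
\]
Finally, $Q\,(BY)\cdot P$ is a combination of fixed cut-offs with bounded coefficients, so the third term contributes $\lesssim\|F\|^2$. We have proved that
\[
\|\E F\|^2\lesssim\ell^\alpha m(\hbar)\,\E\big[\|F\|^2+\ell^2\|a\cdot\nabla F\|^2\big].
\]
If $k=1$, then $\hbar=1$ and $\ell^\alpha m(\hbar)\lesssim h^{\alpha/2}$. If $k=2$, then $\hbar=\ell=h^{1/3}$, and $m(\hbar)\lesssim\hbar^{\min(\alpha,1/2)}$ because $\alpha\neq1/2$. In both cases $\ell^\alpha m(\hbar)\lesssim h^{\gamma_k}$. This proves Proposition~\ref{prop:freq}, and with it Theorem~\ref{th:main}.

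\section{Proof of the optimality}

\subsection{From measures on lines to vector fields}

Let $d\ge2$ and $1\le k\le\infty$. For $\lambda\ge1$, set
\[
\beta=\frac k{k+1},\qquad\delta=\lambda^{-\beta},\qquad\ell=\lambda^{\beta-1}.
\]
Then $\lambda\delta\ell=1$, and $\delta\ell^{-j}\le1$ for all integers $0\le j\le k$. We say that a measure $\nu$ on $[-1,1]^2$ is \emph{admissible} for $\lambda$ if its mass is at most $1$ and
\begin{equation}\label{adm}
\nu\{(v,c):|vt+c-\xi|<\eps\}\le3\eps^\alpha\qquad\text{for all }t,\xi\in\R,\ \eps\ge\delta .
\end{equation}
For $b\in L^p(\nu)$, we define
\[
\Ex b(t)=\int b(v,c)\,e^{-i\lambda(vt^2/2+ct)}\,\di\nu(v,c).
\]
Nothing is required in \eqref{adm} below the scale $\delta$. A small random oscillation of the field will provide the non-degeneracy at finer scales, while changing the phase of the solution only by a bounded amount.

\begin{proposition}\label{prop:transfer}
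Let $p\in(1,\infty)$ and $\theta_0\in\R$. Assume that, for a sequence $\lambda\to\infty$, there are admissible measures $\nu$ and nonzero $b\in L^p(\nu)$ such that
\begin{equation}\label{lower}
\|\Ex b\|_{L^p(-1,1)}\gtrsim\lambda^{-\theta_0}\|b\|_{L^p(\nu)} .
\end{equation}
Then there exist a divergence-free random field, smooth in $x$ and satisfying \eqref{Hk} and \eqref{ND}, and $f,g\in L^p(\Omega\times\R^d)$ satisfying \eqref{eq} and \eqref{fail}.
\end{proposition}

\begin{proof}
We first work with a single value of $\lambda$.

\medskip\noindent\textbf{$\triangleright$ Step 1: The field.} With probability $1-\nu(\R^2)$, let $a$ be a constant vector, uniformly distributed in the unit ball, and let $f=g=0$. On the complementary event, distribute $(v,c)$ according to $\nu$. Independently, take $U$ uniform in the unit disc of $\R^2$ and $V_2,\dots,V_{d-1}$ uniform in $[-1,1]$. Fix $\vartheta\in C_c^\infty(\R)$ with $|\vartheta|\le3$ and $\vartheta(t)=t$ on $[-2,2]$. With $n(t)=(\cos t,\sin t)$, set
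\[
a(x)=\big(1,V_2,\dots,V_{d-1},a_d(x_1)\big),\qquad a_d(t)=v\vartheta(t)+c+\delta\,U\cdot n'(t/\ell).
\]
This field is divergence-free, satisfies \eqref{Hk} uniformly in $\lambda$, and $|a_d|\le5$.

\medskip\noindent\textbf{$\triangleright$ Step 2: Non-degeneracy.} The constant fields contribute $\lesssim\eps$ to the probability in \eqref{ND}. For the other fields, let $\eps<1/2$ and $c_d=1/(20d)$. If $|\sigma_j|<c_d$ for all $j\ge2$, then $|a\cdot\sigma|\ge1/2$. If $|\sigma_j|\ge c_d$ for some $1<j<d$, integration in $V_j$ bounds the probability by $\eps/c_d$.

If $|\sigma_d|\ge c_d$, we fix the $V_j$. The inequality $|a\cdot\sigma|<\eps$ then implies $|a_d(x_1)-\xi|<\eps'$, for a fixed $\xi$ and $\eps'=\eps/c_d$. This forces $|v\vartheta(x_1)+c-\xi|<\eps'+\delta$. Moreover, $U\cdot n'$ has a density bounded by $1$. By \eqref{adm}, the probability is at most
\[
3(\eps'+\delta)^\alpha\min(1,2\eps'/\delta)\lesssim\eps^\alpha .
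\]
Hence \eqref{ND} holds uniformly in $\lambda$.

\medskip\noindent\textbf{$\triangleright$ Step 3: The solution.} Fix $\chi\in C_c^\infty((-2,2)^d)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]^d$. Set
\[
f=b(v,c)\chi(x)e^{i\Phi(x)},\qquad\Phi(x)=\lambda\big(x_d-vx_1^2/2-cx_1\big)-U\cdot n(x_1/\ell).
\]
Since $\lambda\delta=1/\ell$, we have $a\cdot\nabla\Phi=0$ on the support of $\chi$. Thus \eqref{eq} holds with $g=b\,(\chi-a\cdot\nabla\chi)e^{i\Phi}$, and $\|f\|_{L^p}+\|g\|_{L^p}\lesssim\|b\|_{L^p(\nu)}$. The law of $U$ is invariant under rotations, so the average of $e^{-iU\cdot n}$ is the constant $c_*=\E\cos U_1\ge1/2$. Therefore
\[
\varrho(x)=c_*\chi(x)e^{i\lambda x_d}\Ex b(x_1).
\]
For $y=\pi e_d/\lambda$, we have $|\tau_y\varrho-\varrho|=c_*(\tau_y\chi+\chi)|\Ex b(x_1)|$. Normalizing $\|b\|_{L^p(\nu)}=1$, we obtain from \eqref{lower}
\[
\|\tau_y\varrho-\varrho\|_{L^p([-1,1]^d)}\gtrsim\lambda^{-\theta_0}.
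\]

\medskip\noindent\textbf{$\triangleright$ Step 4: Gluing.} Extract a sequence $\lambda_j\ge2^{j^2}$, $j\geq1$. Translate the $j$-th example by $10je_d$, and select it with probability $2^{-j}$. The mixture satisfies \eqref{Hk} and \eqref{ND} with the same constants, and $f,g\in L^p$. The supports of the examples are far apart, so $y_j=\pi e_d/\lambda_j$ satisfies $\|\tau_{y_j}\varrho-\varrho\|_{L^p}\gtrsim2^{-j}\lambda_j^{-\theta_0}$. This implies \eqref{fail}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:opt}}

If $p\le2$, let $\nu$ be $\delta^\alpha$ times the Dirac mass at the origin, and let $b=1$. This measure is admissible. Since $\Ex b=\delta^\alpha$ and $\|b\|_{L^p(\nu)}=\delta^{\alpha/p}$, the bound \eqref{lower} holds with $\theta_0=\beta\alpha/p'$.

If $p\ge2$, let $J=\lceil\delta^{-\alpha}\rceil$. Let $\nu$ be the uniform probability on the points $(0,j/J)$, $1\le j\le J$, and let $b=1$. The left-hand side of \eqref{adm} is at most $\min(1,2\eps+1/J)\le3\eps^\alpha$. We have $|\Ex b(t)|\ge\cos1$ whenever $t$ is within $1/\lambda$ of $(2\pi J/\lambda)\Z$. Since $J\le2\lambda$, these points fill a subset of $(-1,1)$ of measure $\gtrsim1/J$. Thus $\|\Ex b\|_{L^p(-1,1)}\gtrsim J^{-1/p}$, and \eqref{lower} holds with $\theta_0=\beta\alpha/p$.

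In both cases, Proposition~\ref{prop:transfer} concludes the proof.

\subsection{Proof of Theorem~\ref{th:arith}}

Here $\alpha=1$, $p=2$ and $\beta\ge2/3$. All implicit constants in this subsection are absolute, and $\widehat\Phi(\xi)=\int\Phi(x)e^{-2\pi ix\cdot\xi}\di x$.

\paragraph{Number fields.} Fix a square-free integer $D_0\equiv5\pmod8$, positive and with at least eight prime factors. By the Golod--Shafarevich theorem \cite{Ro}, the field $\mathbb Q(\sqrt{D_0})$ has finite extensions $K$ of arbitrarily large degree that are unramified at all places, including the real ones. Let $N=[K:\mathbb Q]$. Then $K$ is totally real, with discriminant $\Delta=D_0^{N/2}$. Let $\OO$ be its ring of integers. Since $2$ is inert in $\mathbb Q(\sqrt{D_0})$, the ring $\OO/2\OO=\prod_{\mathfrak p\mid2}\mathbb F_{\mathfrak p}$ is a product of at most $N/2$ fields.

We embed $K$ in $\R^N$ by its real embeddings, $x\mapsto(x_1,\dots,x_N)$. The trace form $\Tr(xx')$ becomes the scalar product, and $\OO$ becomes a lattice of covolume $\Delta^{1/2}$. The dual lattice $\OO^*$ is a fractional ideal of norm $\Delta^{-1}$. The absolute norm $|x_1\cdots x_N|$ of a nonzero element is at least $1$ in $\OO$, at least $\Delta^{-1}$ in $\OO^*$, and at least $\Delta^{-2}$ in the product ideal $\OO^*\OO^*$. Define
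\[
\Gamma=\{(v,c)\in\OO^*\times\OO^*:\Tr(vm^2+cm)\in2\Z\ \text{ for all }m\in\OO\}.
\]
The map $m\mapsto\Tr(vm^2)\bmod2$ is additive. Hence, for each $v\in\OO^*$, the possible values of $c$ form one coset of $2\OO^*$, and $\Gamma$ is a lattice of covolume $2^N/\Delta$. By definition, the dual lattice $\Gamma^*$ contains $(m^2/2,m/2)$ for every $m\in\OO$.

\paragraph{Parameters.} Let $\T(t)=(1-|t|)_+$. Then $\widehat\T(\xi)=(\sin\pi\xi/\pi\xi)^2$, $\int\T=1$ and $\int\widehat\T^2=\int\T^2=2/3$. Fix absolute constants $B\ge1$, and then $s\in(0,1]$, such that
\begin{equation}\label{Bs}
\int\T(t/B)\widehat\T(t/2)^2\di t\ge0.99\cdot\frac43,\qquad\widehat\T(st^2/2)^2\ge0.99\quad\text{for }|t|\le B .
\end{equation}
With the constant $R$ of Lemma~\ref{lem:count}, set
\[
V=(4R/s)^N,\qquad X=(32^N\Delta^2V^2)^3,\qquad\lambda=2\pi VX^2 .
\]
Note that $\log\lambda\lesssim N$. Define also
\[
\Psi(v)=\T\Big(\frac{v_1}V\Big)\prod_{j\ge2}\T\Big(\frac{v_j}s\Big),\qquad
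\Xi(c)=\T\Big(\frac{c_1}{VX}\Big)\prod_{j\ge2}\T(c_j),
\]
and the numbers
\[
n_0=\Delta^{1/2}Vs^{N-1},\qquad n_1=1.01^N2^{-N/2}n_0 .
\]
Let $\Gamma_0=\{(v,c)\in\Gamma:\Psi(v)\Xi(c)\neq0\}$. The map $(v,c)\mapsto(v_1/V,\,c_1/(2VX))$ sends $\Gamma_0$ injectively into $[-1,1]\times[-1/2,1/2]$. Let $\nu$ give the mass $\delta\Psi(v)/n_1$ to the image of $(v,c)$, and let $b$ take the value $\Xi(c)$ there.

\paragraph{The measure is admissible.} We show that each closed strip of half-width $\delta$ in \eqref{adm} has mass at most $\delta$. Covering by such strips then gives \eqref{adm} and $\nu(\R^2)\le1$.

Fix such a strip, with parameter $t$. A difference $(v,c)$ of two points of $\Gamma_0$ mapped into it satisfies $|v_1|\le2V$, and $|v_j|,|c_j|\le2$ for $j\ge2$. It also satisfies
\[
|2Xtv_1+c_1|\le4VX\delta\le4VX^{-1/3}=4\cdot32^{-N}\Delta^{-2}V^{-1},
\]
where we used $\delta\le\lambda^{-2/3}$. If $v=0$, the absolute norm of $c$ is less than $\Delta^{-1}$, so $c=0$. Distinct points of the strip therefore have distinct components $v$.

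For two differences $(v,c)$ and $(v',c')$, the first coordinate of $vc'-v'c$ is at most $16\cdot32^{-N}\Delta^{-2}$ in absolute value, and the other coordinates are at most $8$. Its absolute norm is thus less than $\Delta^{-2}$, which forces $vc'=v'c$. Consequently there is $\kappa_0\in K$ such that all the differences satisfy $c=\kappa_0v$.

For $v\in\OO^*$, consider the linear form $\bar v(m)=\Tr(vm)\bmod2$ on $\OO/2\OO$. It determines $v$ modulo $2\OO^*$. Fix $\mathfrak p\mid2$, and write $\kappa_0=r/r'$ with $r,r'\in\OO$ not both in $\mathfrak p$. A difference $(v,c)$ belongs to $\Gamma$ and satisfies $r'c=rv$. Hence, for $m\in\mathbb F_{\mathfrak p}$,
\[
\bar v(r'^2m^2)=\bar c(r'm)=\bar v(rm).
\]
So $\bar v$ vanishes on the image of the additive map $m\mapsto r'^2m^2+rm$ of $\mathbb F_{\mathfrak p}$. This map is given by a nonzero polynomial of degree at most $2$. Its kernel has at most two elements, so its image has index at most $2$. There are thus at most two possibilities for the restriction of $\bar v$ to each $\mathbb F_{\mathfrak p}$.

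It follows that the components $v$ of the points of the strip lie in at most $2^{N/2}$ cosets of $2\OO^*$. By Lemma~\ref{lem:count}, their total weight $\sum\Psi(v)$ is at most $2^{N/2}\cdot1.01^N2^{-N}n_0=n_1$, as required.

\paragraph{Upper bound for $b$.} We apply Lemma~\ref{lem:count} to the sum over $c$, and then to each of the $2^N$ cosets of $2\OO^*$ in the sum over $v$. This gives
\begin{equation}\label{normb}
\|b\|_{L^2(\nu)}^2=\frac\delta{n_1}\sum_{(v,c)\in\Gamma}\Psi(v)\Xi(c)^2\le\frac\delta{n_1}\,1.01^{2N}\,3^{-N}\Delta^{1/2}VXn_0 .
\end{equation}

\paragraph{Lower bound for $\Ex b$.} We have $\Ex b(t)=\frac\delta{n_1}\Sigma(Xt)$, where, by Lemma~\ref{lem:poisson},
\[
\Sigma(y)=\sum_{(v,c)\in\Gamma}\Psi(v)\Xi(c)e^{-i\pi(v_1y^2+c_1y)}
=\frac\Delta{2^N}\sum_{(\xi,\xi')\in\Gamma^*}\widehat\Psi\Big(\frac{y^2}2e_1-\xi\Big)\widehat\Xi\Big(\frac y2e_1-\xi'\Big).
\]
All the terms of the last sum are nonnegative, so $\Sigma^2$ dominates the sum of their squares. We keep only the terms $(\xi,\xi')=(m^2/2,m/2)$ with $m\in\OO$ and $|m_1|\le X/2$. We integrate each square over the interval $|y-m_1|\le1/(2VX)$, which is contained in $[-X,X]$. On this interval, the factors $\widehat\T(V(y^2-m_1^2)/2)$ and $\widehat\T(VX(y-m_1)/2)$ are at least $\widehat\T(1/2)>0$. Using the second part of \eqref{Bs}, we obtain
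\[
\int_{-X}^X\Sigma^2\,\di y\gtrsim4^{-N}\Delta n_0^2VX\cdot0.99^N\sum_{m\in\OO}\T\Big(\frac{2m_1}X\Big)\prod_{j\ge2}\T\Big(\frac{m_j}B\Big)\widehat\T\Big(\frac{m_j}2\Big)^2 .
\]
The function summed over $m$ is continuous and compactly supported, and its Fourier transform is nonnegative. By Lemma~\ref{lem:poisson}, the sum is at least $\Delta^{-1/2}$ times its integral. By \eqref{Bs}, it is therefore $\gtrsim\Delta^{-1/2}X\cdot0.99^N(4/3)^N$. Hence
\[
\|\Ex b\|_{L^2(-1,1)}^2=\frac{\delta^2}{n_1^2X}\int_{-X}^X\Sigma^2\,\di y\gtrsim\frac{\delta^2}{n_1^2}\,0.99^{2N}\,3^{-N}\Delta^{1/2}VXn_0^2 .
\]
Dividing by \eqref{normb} gives
\[
\frac{\|\Ex b\|_{L^2(-1,1)}^2}{\|b\|_{L^2(\nu)}^2}\gtrsim\delta\Big(\frac{\sqrt2\cdot0.99^2}{1.01^3}\Big)^N\ge\delta\Big(\frac43\Big)^N\ge\lambda^{-\beta+2\eta_0},
\]
for an absolute constant $\eta_0>0$, because $\log\lambda\lesssim N$. We let $N\to\infty$ and apply Proposition~\ref{prop:transfer} with $\theta_0=\beta/2-\eta_0$. This proves Theorem~\ref{th:arith}.

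\appendix

\section{The resolvent of a Lipschitz vector field}

The following facts are classical. See \cite{DL}, and \cite[Appendix~A]{AGV} for $C^1$ fields.

\begin{lemma}\label{lem:resolvent}
Let $a$ be a deterministic field satisfying \textup{(R$_1$)}, with flow $\Phi_t$. The operator
\[
SG=\int_0^\infty e^{-(1+M)t}\,G\circ\Phi_t\,\di t
\]
is a contraction of $L^q(\R^d)$ for $1\le q\le\infty$. If $1<q<\infty$ and $G\in L^q$, then $SG$ is the only solution in $L^q$ of $(1+M)f-a\cdot\nabla f=G$.
\end{lemma}

\begin{proof}
For $t\ge0$, the map $\Phi_t$ is $e^{Mt}$-Lipschitz and its Jacobian is at least $e^{-Mt}$. Thus $\|G\circ\Phi_t\|_{L^q}\le e^{Mt}\|G\|_{L^q}$, which gives the first assertion. If $G\in C_c^\infty$, then $SG$ is Lipschitz, and differentiation along the flow shows that it solves the equation. The general case follows by density.

Conversely, let $f\in L^q$ be a solution. If $f$ is of class $C^1$, integration along the flow gives $f=SG$. In general, we apply this to the mollification $\varphi_h*f$. The commutator \eqref{comm} tends to $0$ in $L^q$ as $h\to0$, since it is uniformly bounded and does so for $f\in C_c^\infty$. Hence $f=SG$.
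\end{proof}

\section{Sums over lattices}

\begin{lemma}\label{lem:poisson}
Let $\Phi\in C_c(\R^n)$ with $\widehat\Phi\ge0$, and let $\mathcal L$ be a lattice with dual $\mathcal L^*$. For every $\zeta\in\R^n$,
\[
\sum_{x\in\mathcal L}\Phi(x)e^{-2\pi ix\cdot\zeta}=\frac1{\operatorname{covol}\mathcal L}\sum_{\xi\in\mathcal L^*}\widehat\Phi(\zeta-\xi).
\]
In particular, $\sum_{x\in\mathcal L}\Phi(x)\ge\int\Phi\,/\operatorname{covol}\mathcal L$.
\end{lemma}

\begin{proof}
The $\mathcal L$-periodization of $\Phi(x)e^{-2\pi ix\cdot\zeta}$ is continuous and has nonnegative Fourier coefficients. By Fej\'er's theorem and monotone convergence, its value at $0$ is the sum of these coefficients.
\end{proof}

\begin{lemma}\label{lem:count}
There is an absolute constant $R\ge1$ with the following property. Let $K$ be a totally real field of degree $N$ and discriminant $\Delta$, and let $\Phi\in\{\T,\T^2\}$. If $s_1,\dots,s_N>0$ satisfy $s_1\cdots s_N>(2R)^N$, then, for every $x^0\in\R^N$,
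\[
\sum_{x\in x^0+2\OO^*}\ \prod_{j=1}^N\Phi(x_j/s_j)\le1.01^N\,2^{-N}\Delta^{1/2}\,s_1\cdots s_N\Big(\int\Phi\Big)^N .
\]
\end{lemma}

\begin{proof}
Take a nonnegative function in $C_c^\infty(\R)$ that is strictly larger than $\Phi$ on $[-1,1]$ and has integral at most $1.01\int\Phi$. Convolve it with a nonnegative Schwartz approximation of the identity whose Fourier transform is supported in $[-R,R]$. For $R$ large, we obtain a Schwartz function $\Phi^+\ge\Phi$ with $\int\Phi^+\le1.01\int\Phi$ and $\widehat{\Phi^+}$ supported in $[-R,R]$.

Apply the Poisson formula to $\prod_j\Phi^+(x_j/s_j)$. Its Fourier transform is supported where $|\xi_1\cdots\xi_N|\le R^N/(s_1\cdots s_N)<2^{-N}$. The lattice dual to $2\OO^*$ is $\frac12\OO$, and its nonzero points satisfy $|\xi_1\cdots\xi_N|\ge2^{-N}$. Only $\xi=0$ contributes, and the covolume of $2\OO^*$ is $2^N\Delta^{-1/2}$.
\end{proof}

\end{document}
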